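\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}

\title[Stable splitting over extraspecial $p$--groups]
{Stable splitting of $p$--local finite groups\\ over all extraspecial $p$--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and $E$ an extraspecial $p$--group of any order and
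either type. We determine the complete stable splitting of the classifying
space of every $p$--local finite group over $E$. Exactly seven of these
classifying spaces are stably indecomposable.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ is an extraspecial group of order $p^{1+2n}$, with no
restriction on $p$, $n$ or the exponent. For a saturated fusion system $\cF$
over $E$, the $p$--completed classifying space $B\cF$ is stably a finite wedge
of indecomposable spectra. The problem is to find these spectra and their
multiplicities. Benson and Feshbach \cite{BF} and Martino and Priddy \cite{MP}
reduced such problems to the ranks of certain matrices. For abelian groups the
answer is due to Harris and Kuhn \cite{HK}.

The case $n=1$ has been studied in detail. The splitting of $BE$ was found by
Mitchell and Priddy \cite{MiP2} for $p=2$, and by Dietz and Priddy
\cite{Di,DP} for odd $p$. Using the classification of Ruiz and Viruel
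\cite{RV}, Yagita \cite{Y} split $B\cF$ for fusion systems over $p_+^{1+2}$,
one system at a time and mainly for $p=3,7,13$. Hida and Yagita
\cite{HY1,HY2,HY3} computed the cohomology of the summands, and treated further
systems and other groups of rank two. For $n\ge2$, Feshbach and Priddy
\cite{FP} studied the summands associated with Steinberg modules at $p=2$, and
a criterion of Priddy (see \cite[Section 5]{P}) decides whether the Steinberg
summand of maximal rank occurs. We know of no earlier complete splitting for
general $n$.

Section~\ref{sec:fusion} describes the fusion systems over $E$, and
Section~\ref{sec:modules} the modules that we need. Section~\ref{sec:split}
contains the main result, Theorem~\ref{thm:main}, which gives the complete
splitting of $B\cF$ for every $p$, $E$ and $\cF$. Each non-dominant summand
comes from an elementary abelian group, and each multiplicity is the dimension
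of a space of fixed points in an explicit module. The splitting theorems of
\cite{Y} belong to the case $n=1$, $p$ odd, exponent $p$. In
Section~\ref{sec:weyl} we relate the modules to symplectic Weyl modules. In
Section~\ref{sec:five} this gives closed formulas for all multiplicities in
$Bp_+^{1+4}$, for every odd $p$. In Section~\ref{sec:indec} we prove that
exactly seven of the spectra $B\cF$ are indecomposable. Three of them have
$n\ge2$.

For $n\ge3$ we do not obtain a closed numerical formula for every
multiplicity. These numbers include the dimensions of all simple
$Sp_{2n}(p)$--modules, just as the numbers in \cite{HK} include those for
general linear groups. We do not compute cohomology rings.

\section{$p$--local finite groups over $E$}\label{sec:fusion}

Put $k=\bF_p$, $Z=Z(E)$ and $V=E/Z$, with projection $\pi\colon E\to V$.
Identify $Z$ with $k$. Commutators then define a nondegenerate alternating form
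$b$ on $V$, and $p$th powers define a map $q\colon V\to k$. This map is linear
for odd $p$, and is quadratic with polar form $b$ for $p=2$. A subspace $W$ is
\emph{isotropic} if $b$ vanishes on it, and \emph{singular} if $q$ also
vanishes on it. Thus $W$ is singular exactly when $A_W=\pi^{-1}(W)$ is
elementary abelian.

Let $\cL$ be the set of singular subspaces of dimension $n$. If
$\cL\ne\emptyset$, every singular subspace lies in a member of $\cL$. The group
$\Out(E)$ acts faithfully on $V$ \cite{Wi}, and there are four types.
\[
\begin{array}{l|l|l|l}
E&q&\Out(E)&|\cL|\\ \hline
p_+^{1+2n},\ p\text{ odd}&0&GSp(V)&\prod_{i=1}^{n}(p^i+1)\\
p_-^{1+2n},\ p\text{ odd}&b(v_0,-),\ v_0\ne0&\text{stabilizer of $v_0$ in }GSp(V)&\prod_{i=1}^{n-1}(p^i+1)\\
2_+^{1+2n}&\text{Witt index }n&O^+_{2n}(2)&\prod_{i=0}^{n-1}(2^i+1)\\
2_-^{1+2n}&\text{Witt index }n-1&O^-_{2n}(2)&0
\end{array}
\]
We write $\mu\colon\Out(E)\to k^*$ for the action on $Z$. For $W\in\cL$,
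conjugation identifies $E/A_W$ with the group of transvections
\[U_W=1+\Hom(A_W/Z,Z)\subset GL(A_W),\qquad |U_W|=p^n.\]

Fix a saturated fusion system $\cF$ over $E$ (see \cite{BLO}), and put
\[H=\Out_\cF(E),\qquad \cR=\{W\in\cL\mid A_W\text{ is $\cF$--radical}\}.\]
The order of $H$ is prime to $p$. The next lemma is known; we include its short
proof.

\begin{lemma}[Stancu \cite{St}, Ruiz--Viruel \cite{RV}]\label{lem:rad}
The proper $\cF$--centric $\cF$--radical subgroups are the $A_W$ with
$W\in\cR$. If $W\in\cR$, then $E$ is $D_8$ or $p_+^{1+2}$, and
$\Aut_\cF(A_W)\supset SL(A_W)$.
\end{lemma}

\begin{proof}
Let $R<E$ be centric and radical. It contains $Z$, so it is normal, and
$\Out_E(R)\cong E/R\ne1$. If $\Phi(R)=Z$, then $E$ acts trivially on
$R/\Phi(R)$. This gives $\Out_E(R)\le O_p(\Out(R))$, a contradiction. So $R$ is
elementary abelian and self-centralizing, that is, $R=A_W$ with $W\in\cL$.

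The group $U_W$ is a Sylow subgroup of $G=\Aut_\cF(R)$ and is not normal. Hence
$G$ moves $Z$ to another line $Z'$, and contains $1+\Hom(R/Z',Z')$. The groups
$U_W$ and $1+\Hom(R/ZZ',Z')$ act trivially on the factors of $1<Z<ZZ'\le R$.
They therefore generate a $p$--group, of order at least $p^{2n-1}$. So $n=1$,
and $G\supset SL(R)$. For odd $p$, the element $-1\in SL(R)$ extends to $E$ by
saturation. This is impossible in $p_-^{1+2}$, where $W=kv_0$.
\end{proof}

By Alperin's fusion theorem, $\cF$ is the fusion system of $E{:}H$ whenever
$\cR=\emptyset$, and in particular whenever $n\ge2$.

\section{Simple modules}\label{sec:modules}

A partition $\lambda=(\lambda_1,\dots,\lambda_r)$ with $r=\ell(\lambda)\ge1$
nonzero parts is \emph{restricted} if $\lambda_i-\lambda_{i+1}\le p-1$ for
$1\le i\le r$, where $\lambda_{r+1}=0$. All partitions used as labels below are
restricted. Let $L_\lambda$ be the simple polynomial functor of highest weight
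$\lambda$, applied to finite $k$--vector spaces. Then $L_\lambda(A)=0$ if
$\dim A<r$. Otherwise $L_\lambda(A)$ is an absolutely simple module for the
finite group $GL(A)$, by Steinberg's restriction theorem. The $L_\lambda(k^r)$
with $\ell(\lambda)=r$ are the simple $kGL_r(p)$--modules, each listed once.

For $W\subset V$ we regard $L_\lambda(W)$ as a subspace of $L_\lambda(V)$, and
define the $\Out(E)$--module
\begin{equation}\label{eq:circ}
L^\circ_\lambda(V)=\sum_{W\text{ singular}}L_\lambda(W)\ \subset\ L_\lambda(V).
\end{equation}
It is zero if $\ell(\lambda)>n$. The $p$ partitions
\[\sigma_j=\bigl(n(p-1)+j,\ \dots,\ (p-1)+j,\ j\bigr),\qquad 0\le j\le p-1,\]
will be called \emph{exceptional}. Here $\ell(\sigma_0)=n$, and
$\ell(\sigma_j)=n+1$ for $j>0$. If $\dim A=n+1$, then
$L_{\sigma_j}(A)=\St(A)\otimes\det^j$, where $\St$ is the Steinberg module.

\begin{lemma}\label{lem:norm}
Let $W\in\cL$, $U=U_W$, $\overline U=\sum_{u\in U}u$ and $N=L_\lambda(A_W)$.
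\begin{enumerate}
\item If $\lambda$ is not exceptional, then $\overline UN=0$.
\item If $\lambda=\sigma_j$, then $\overline U$ maps the coinvariants $N_U$
isomorphically onto $N^U$. The stabilizer of $Z$ in $GL(A_W)$ acts on this space
as on $\St(W)\otimes(\det_W\cdot\mu)^j$, where $\mu$ is its action on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\ell(\lambda)\le n+1$. The group $U$ is the unipotent radical of
the stabilizer of $Z$, whose Levi factor is $GL(Z)\times GL(W)$. By Smith's
theorem \cite{Sm} and its dual, $N^U$ and $N_U$ are simple modules for the Levi
factor, with respective highest weights
\[(\lambda_1;\lambda_2,\dots,\lambda_{n+1}),\qquad
(\lambda_{n+1};\lambda_1,\dots,\lambda_n).\]
The map $\overline U\colon N_U\to N^U$ is equivariant, so it is zero or an
isomorphism.

Suppose that it is an isomorphism. Restriction to $SL(W)$ shows that the
differences $\lambda_i-\lambda_{i+1}$, $1\le i\le n$, have a common value $a$.
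The finite torus acts by the same character on the two highest weight lines, so
$\lambda_1\equiv\lambda_2\pmod{p-1}$. Hence $a$ is $0$ or $p-1$. If $a=0$, then
$\dim N=1$ and $\overline U$ acts as $p^n=0$. Thus $a=p-1$ and $\lambda$ is
exceptional, which proves (1).

For $\lambda=\sigma_j$ the module $N$ is projective, hence free over $kU$.
Together with the highest weight of $N^U$, this gives (2).
\end{proof}

\section{Stable splitting}\label{sec:split}

Let $Q\ne1$ be a finite $p$--group and $M$ a simple $k\Out(Q)$--module. We let
non-bijective endomorphisms of $Q$ act on $M$ as zero. For a finite $p$--group
$P$, take the direct sum of copies of $M$ indexed by the injective
homomorphisms $\iota\colon Q\to P$. Write $[\iota,\xi]$ for $\xi\in M$ in the
copy $\iota$. Each homomorphism $\psi\colon K\to Q$ with $K\le P$ defines a
linear map from this sum to $M$ by
\begin{equation}\label{eq:pair}
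\langle\psi,[\iota,\xi]\rangle=
\sum_{Kx\,:\ x\iota(Q)x^{-1}\le K}(\psi c_x\iota)\,\xi ,
\end{equation}
where $c_x(g)=xgx^{-1}$. Let $S_{Q,M}(P)$ be the quotient by the common kernel
of these maps.

The $S_{Q,M}$ are simple functors on the Burnside category. A homomorphism $f$
acts by $f_*[\iota,\xi]=[f\iota,\xi]$, read as $0$ if $f\iota$ is not
injective. The transfer is $\tr_K[\iota,\xi]=\sum[c_x\iota,\xi]$, over the
cosets in \eqref{eq:pair}. Inner automorphisms act trivially. We use the
general splitting theorem in the following form.

\begin{thm}[Benson--Feshbach \cite{BF}, Martino--Priddy \cite{MP}, Webb \cite{We}]
\label{thm:general}
There are pairwise inequivalent indecomposable spectra $X_{Q,M}$, indexed by the
isomorphism classes of pairs $(Q,M)$, with the following property. For every
idempotent $e$ of the $p$--adic double Burnside ring of $P$,
\[eBP\simeq\bigvee_{Q,M}\bigl(\dim_{\End(M)}eS_{Q,M}(P)\bigr)X_{Q,M}.\]
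\end{thm}

The summands $X_M=X_{E,M}$ of $BE$ are called \emph{dominant}. For $Q=k^r$ and
$M=L_\lambda(k^r)$, $r=\ell(\lambda)$, we write $Y_\lambda$ and $S_\lambda$ for
$X_{Q,M}$ and $S_{Q,M}$. The Steinberg summands of \cite{MiP1} are
$L(r)=Y_{(r(p-1),\dots,2(p-1),p-1)}$, so $Y_{\sigma_0}=L(n)$ and
$Y_{\sigma_{p-1}}=L(n+1)$. The spectra $L(1,j)$ and $L(2,j)$ of \cite{Y} are
$Y_{(j)}$ and $Y_{(p-1+j,j)}$.

For an elementary abelian group $A$ there is the isomorphism of Harris and Kuhn
\begin{equation}\label{eq:HK}
S_\lambda(A)\cong L_\lambda(A),\qquad[\iota,\xi]\mapsto L_\lambda(\iota)\xi .
\end{equation}
Indeed, \eqref{eq:pair} vanishes unless $K=A$. By simplicity of $L_\lambda(A)$,
the images of the $L_\lambda(\iota)$ span it, and the $L_\lambda(\psi)$ have no
common kernel on it.

The proof of the next lemma starts with the centralizer argument of
\cite{BF,MP}.

\begin{lemma}\label{lem:key}
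Let $P=E$ and suppose $\langle\psi,[\iota,\xi]\rangle\ne0$. Then one of the
following holds.
\begin{enumerate}
\item[(a)] $K=E$ and $Q\cong E$.
\item[(b)] $K=E$, $Q$ is elementary abelian, and $\pi\iota$ is injective.
\item[(c)] $Q$ is elementary abelian, and $K=\iota(Q)Z=A_W$ for some $W\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=\iota(Q)$ and $C=C_E(R)$. Right multiplication by $C$ permutes the cosets
in \eqref{eq:pair} and does not change the terms. So some coset $Kx$ fixed by
$C$ has a nonzero term. Then $K$ contains conjugates of $R$ and of $C$, and
$\psi$ is surjective. Since $Z\le C$, we have $Z\le K$. Hence $K$ is normal and
contains $R$ and $C$, and all cosets occur in \eqref{eq:pair}.

Suppose first that $\Phi(K)=Z$. Then $\psi(Z)=\Phi(Q)$, so all the maps
$\psi c_y\iota$, $y\in E$, induce the same automorphism of $Q/\Phi(Q)$. The
kernel of $\Aut(Q)\to GL(Q/\Phi(Q))$ is a normal $p$--subgroup and acts
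trivially on $M$. So the sum equals $[E:K](\psi\iota)\xi$, which forces $K=E$.
If $\psi$ is injective we have (a). Otherwise its kernel contains $Z$, and we
have (b).

Now suppose that $\Phi(K)=1$. Then $K$ is abelian and contains $R$, so $K=C$.
For $W=\pi(R)$ we have $\pi(K)=W^\perp$, and this subspace is singular. Thus
$W\subset W^\perp\subset W^{\perp\perp}=W$, and we have (c).
\end{proof}

Let $i_W\colon A_W\to E$ be the inclusion. We use the same symbol for the
induced map on $S_{Q,M}$.

\begin{prop}\label{prop:values}
The $\Out(E)$--modules $S_{Q,M}(E)$ are as follows.
\begin{enumerate}
\item $S_{E,M}(E)=M$. If $Q$ is neither elementary abelian nor isomorphic to
$E$, then $S_{Q,M}(E)=0$.
\item If $\lambda$ is not exceptional, then $\pi_*$ is an isomorphism
$S_\lambda(E)\cong L_\lambda^\circ(V)$.
\item The maps $i_W$ induce an isomorphism
\[\bigoplus_{W\in\cL}\St(W)\otimes({\det}_W\cdot\mu)^j\cong S_{\sigma_j}(E).\]
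\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the definition and Lemma~\ref{lem:key}.

(2) By \eqref{eq:HK}, $\pi_*[\iota,\xi]=L_\lambda(\pi\iota)\xi$. The subspace
$\pi\iota(Q)$ is singular, and every injection of $Q$ into a singular subspace
lifts to $E$. So the image of $\pi_*$ is $L^\circ_\lambda(V)$.

For injectivity, note that the maps \eqref{eq:pair} with $K=E$ factor through
$\pi_*$. By Lemma~\ref{lem:key}, the only others that can be nonzero have
$K=A_W$ with $W\in\cL$. Such a map vanishes on $[\iota,\xi]$ unless
$\iota(Q)\le A_W$, and then its value is
$L_\lambda(\psi)\overline U_WL_\lambda(\iota)\xi$. This is zero by
Lemma~\ref{lem:norm}(1).

(3) If $\cL=\emptyset$, then neither (b) nor (c) can hold, because $Q$ has rank
at least $n$. So both sides are zero. Otherwise every $\iota(Q)$ lies in some
$A_W$. As inner automorphisms act trivially, we get a surjection
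\[\bigoplus_{W\in\cL}L_{\sigma_j}(A_W)_{U_W}\longrightarrow S_{\sigma_j}(E).\]
We have $\tr_{A_W}i_W=\overline U_W$. For $W'\ne W$ we have
$\tr_{A_{W'}}i_W=0$, since Lemma~\ref{lem:key} shows that
$\tr_{A_{W'}}[\iota,\xi]\ne0$ forces $\iota(Q)Z=A_{W'}$. By
Lemma~\ref{lem:norm}(2), the surjection is injective and its source is as
stated.
\end{proof}

By Ragnarsson \cite{Ra}, $B\cF\simeq\omega BE$ stably, where $\omega$ is the
characteristic idempotent of $\cF$. It is a $\bZ_p$--linear combination of maps
$\varphi_*\tr_R$ with $\varphi\in\Hom_\cF(R,E)$, and the coefficients with $R=E$
add up to $1$ modulo $p$. Moreover $\omega\varphi_*=\omega i_*$ for every such
$\varphi$, where $i\colon R\to E$ is the inclusion.

\begin{lemma}\label{lem:omega}
For $S=S_{Q,M}$ we have
$\omega S(E)\cong\bigl(S(E)\big/\sum_{W\in\cR}i_WS(A_W)\bigr)^H$.
\end{lemma}

\begin{proof}
Let $J\subset S(E)$ be the sum of the images of the maps $\varphi_*-i_*$. Then
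$\omega J=0$. The map $i_*\tr_R$ multiplies $[\iota,\xi]$ by the number of
cosets of $R$ fixed by $\iota(Q)$. This number is congruent to $[E:R]$ modulo
$p$. Hence $\omega$ is the identity modulo $J$, and $\omega S(E)\cong S(E)/J$.

By Alperin's fusion theorem and Lemma~\ref{lem:rad}, $J$ is spanned by the
subspaces $(h-1)S(E)$ for $h\in H$, and $i_W(g-1)S(A_W)$ for $W\in\cR$ and
$g\in\Aut_\cF(A_W)$. Let $W\in\cR$, so that $n=1$, and suppose $S(A_W)\ne0$.
Then $S=S_\lambda$ for some $\lambda$, and $S(A_W)=L_\lambda(A_W)$ is a simple
$SL(A_W)$--module. If it is nontrivial, the $(g-1)S(A_W)$ span it. If it is
trivial, then $\lambda=(j,j)$, and $S(E)=0$ by
Proposition~\ref{prop:values}(2). In both cases $W$ contributes
$i_WS(A_W)$ to $J$. Finally, invariants and coinvariants of $H$ agree.
\end{proof}

\begin{thm}\label{thm:main}
Let $E$ be any extraspecial $p$--group, of order $p^{1+2n}$, and $\cF$ any
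saturated fusion system over $E$. Let $H=\Out_\cF(E)$, and let $\cR\subset\cL$
be as in Section~\ref{sec:fusion}; it is empty if $n\ge2$. The complete stable
splitting of $B\cF$ is
\[B\cF\simeq\bigvee_M d(\cF)_MX_M\ \vee\ \bigvee_\lambda m(\cF)_\lambda Y_\lambda .\]
Here $M$ runs over the simple $k\Out(E)$--modules, and $\lambda$ runs over the
restricted partitions with at most $n$ parts together with
$\sigma_1,\dots,\sigma_{p-1}$. The multiplicities are
\begin{align*}
d(\cF)_M&=\dim_{\End(M)}M^H,\\
m(\cF)_\lambda&=\dim\Bigl(L^\circ_\lambda(V)\Big/\sum_{W\in\cR}L_\lambda(W)\Bigr)^H
&&(\lambda\text{ not exceptional}),\\
m(\cF)_{\sigma_j}&=\sum_{W\in(\cL\setminus\cR)/H}
\dim\bigl(\St(W)\otimes({\det}_W\cdot\mu)^j\bigr)^{H_W}&&(0\le j\le p-1),
\end{align*}
where $H_W$ is the stabilizer of $W$ in $H$.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:general}, Proposition~\ref{prop:values} and
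Lemma~\ref{lem:omega}. The subspace $i_WS(A_W)$ is zero in part (1) of the
proposition. It corresponds to $L_\lambda(W)$ in part (2), and to the summand
indexed by $W$ in part (3).
\end{proof}

\begin{cor}\label{cor:BE}
The complete stable splitting of $BE$ is
\[BE\simeq\bigvee_M(\dim_{\End(M)}M)X_M\ \vee
\bigvee_{\ell(\lambda)\le n,\ \lambda\ne\sigma_0}(\dim L_\lambda^\circ(V))Y_\lambda
\ \vee\ \bigvee_{j=0}^{p-1}p^{\binom n2}|\cL|\,Y_{\sigma_j}.\]
\end{cor}

For $p_+^{1+2}$ this is the theorem of Dietz and Priddy \cite{DP}. As an example
with $\cR\ne\emptyset$, take the Monster at $p=13$. By \cite[Section 10]{Y}, $H$
contains all scalars, and $\cL\setminus\cR$ is one orbit, with stabilizer
generated by the scalars and $\operatorname{diag}(3,9)$. The scalars give
$m(\cF)_{(j)}=0$ for $1\le j\le11$. The character $\det_W\cdot\mu$ maps the
stabilizer onto $k^*$. So the non-dominant part is $L(1)\vee L(2)$, as found in
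\cite{Y}.

\begin{rem}
Let $e_M\in\bZ_p[\Out(E)]$ be a primitive idempotent with $e_MM\ne0$. The same
argument gives
\[e_MBE\simeq X_M\vee\bigvee_\lambda(\dim e_MS_\lambda(E))Y_\lambda .\]
So the Poincar\'e series of $X_M$ is determined by those of the $Y_\lambda$ and
by the $\Out(E)$--module $H^*(BE;k)$.
\end{rem}

\section{Stable splitting for $Bp_+^{1+2n}$}\label{sec:weyl}

Let $\ell(\lambda)\le n$, and let $I_\lambda\subset L_\lambda(V)$ be the sum of
the $L_\lambda(W)$ over all isotropic $W$. If $E=p_+^{1+2n}$ with $p$ odd, then
$I_\lambda=L^\circ_\lambda(V)$.

Write $\Delta_{GL}(\lambda)$ and $\Delta_{Sp}(\lambda)$ for the Weyl modules of
the algebraic groups $GL_{2n}$ and $Sp_{2n}$ over $\bar k$, and $D_{Sp}(\lambda)$
for the simple quotient of the latter. On restriction to $Sp_{2n}$, the module
$\Delta_{GL}(\lambda)$ has a Weyl filtration (Donkin \cite{Do}). Hence its
highest weight vector generates a copy of $\Delta_{Sp}(\lambda)$.

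\begin{prop}\label{prop:weyl}
For every prime $p$, the module $I_\lambda\otimes\bar k$ is the image of
\[\Delta_{Sp}(\lambda)\subset\Delta_{GL}(\lambda)\longrightarrow
L_\lambda(V)\otimes\bar k .\]
\end{prop}

\begin{proof}
The highest weight vector $v$ lies in $L_\lambda(W)$ for the standard maximal
isotropic subspace $W$. The finite group $Sp(V)$ is transitive on maximal
isotropic subspaces, and the stabilizer of $W$ induces $GL(W)$ on it. Since
$L_\lambda(W)$ is simple, $I_\lambda$ is the $kSp(V)$--module generated by $v$.
It remains to show that the finite group and the algebraic group generate the
same $\bar k$--space from $v$. This is classical (compare \cite{Wo}); we recall
the argument.

Let $N$ be the module generated by $v$ under the Lie algebra of $Sp_{2n}$. It is
stable under the Borel subgroup, and is spanned by the vectors
$F_{\alpha_1}\cdots F_{\alpha_s}v$, where the $F_{\alpha_i}$ are negative root
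vectors. For a simple root $\alpha$ we have
$a=\langle\lambda,\alpha^\vee\rangle<p$. So the corresponding reflection sends
$v$ to $\pm F_\alpha^av/a!\in N$, and therefore preserves $N$. Thus $N$ is
stable under the algebraic group. Finally, in terms of root elements,
\[(x_{-\alpha_1}(1)-1)\cdots(x_{-\alpha_s}(1)-1)v
=F_{\alpha_1}\cdots F_{\alpha_s}v+(\text{terms of lower weight in }N).\]
By induction on weights, $v$ generates $N$ under the finite group.
\end{proof}

\begin{cor}\label{cor:bounds}
Let $p$ be odd, $\ell(\lambda)\le n$ and $\lambda\ne\sigma_0$. Put
$\rho_i=n+1-i$ and $x_i=\lambda_i+\rho_i$. The multiplicity $m_\lambda$ of
$Y_\lambda$ in $Bp_+^{1+2n}$ satisfies
\[0<\dim D_{Sp}(\lambda)\le m_\lambda\le
\prod_{i=1}^n\frac{x_i}{\rho_i}\prod_{1\le i<j\le n}\frac{x_i^2-x_j^2}{\rho_i^2-\rho_j^2}.\]
The upper bound is attained if $\Delta_{GL}(\lambda)$ is simple. This holds for
$\lambda=(1^r)$ and for every $p$--core, in particular when $|\lambda|<p$ and
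when $Y_\lambda=L(r)$ with $r<n$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:weyl} and Weyl's dimension formula. For a $p$--core,
$\Delta_{GL}(\lambda)$ is simple by the linkage principle. For $\lambda=(1^r)$
it is the exterior power $\Lambda^r$, which is simple.
\end{proof}

We also need the exterior powers at $p=2$.

\begin{lemma}\label{lem:ext}
Let $p=2$, and suppose that $V$ has a singular subspace of dimension $j\ge1$.
Then $L^\circ_{(1^j)}(V)=I_{(1^j)}$. Its Brauer character is that of
$\Lambda^jV-\Lambda^{j-2}V$, where $\Lambda^{-1}V=0$.
\end{lemma}

\begin{proof}
Let $W$ be isotropic of dimension $j$ and not singular. The form $q$ is linear
on $W$, so $W=W_0\oplus kv$ with $W_0$ singular. By Witt's theorem,
$W_0^\perp/W_0$ has a nonzero singular vector. It is therefore spanned by
singular vectors. Writing $v$ modulo $W_0$ as a sum of these shows that
$\Lambda^jW\subset L^\circ_{(1^j)}(V)$. This proves the equality. By
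Proposition~\ref{prop:weyl}, the module is a $k$--form of $\Delta_{Sp}(1^j)$,
which has the stated character.
\end{proof}

For example, the non-dominant part of $B2_+^{1+4}$ is
$4Y_{(1)}\vee5Y_{(1,1)}\vee12L(2)\vee12L(3)$, and that of $B2_-^{1+4}$ is
$4Y_{(1)}$.

\section{Stable splitting for $Bp_+^{1+4}$}\label{sec:five}

In this section $p$ is odd and $E=p_+^{1+4}$. Write the restricted weights of
$Sp_4$ as $\lambda=(x-2,y-1)$, with $1\le y\le p$ and $1\le x-y\le p$. Let
$\Delta(x,y)$, $D(x,y)$ and $\chi(x,y)$ be the Weyl module, the simple module
and the Weyl character. The dimension of $\Delta(x,y)$ is
\[w(x,y)=xy(x^2-y^2)/6 .\]
We first recall the well-known structure of these Weyl modules.

\begin{lemma}\label{lem:C2}
The radical of $\Delta(x,y)$ is
\begin{enumerate}
\item[(i)] $D(p-y,p-x)$ if $x<p<x+y$,
\item[(ii)] $D(2p-x,y)$ if $x>p$, $x+y<2p$ and $x-y<p$,
\item[(iii)] $D(2p-y,2p-x)$ if $x+y>2p$ and $y<p$,
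\end{enumerate}
and is zero in all other cases.
\end{lemma}

\begin{proof}
Jantzen's sum \cite[II.8.19]{J} consists of $\chi(p-y,p-x)$ if $x+y>p$, of
$\chi(2p-x,y)$ if $x>p$, and of $\chi(2p-y,2p-x)$ if $x+y>2p$. We use
$\chi(x,y)=-\chi(y,x)=-\chi(x,-y)$.

For $x\le p$, the sum is the simple character $\chi(p-y,p-x)$ in case (i), and
zero otherwise. For $x>p$ and $x+y\le2p$, it is $\chi(2p-x,y)-\chi(p-y,x-p)$. By
(i), this is the character of $D(2p-x,y)$ in case (ii), and it is zero
otherwise. So in this range
\begin{equation}\label{eq:char}
\operatorname{ch}D(x,y)=\chi(x,y)-\chi(2p-x,y)+\chi(p-y,x-p).
\end{equation}
For $x+y>2p$, the sum is $\chi(2p-y,2p-x)-\chi(y,2p-x)+\chi(x-p,p-y)$. This is
zero if $y=p$. If $y<p$, it is the character of $D(2p-y,2p-x)$ by
\eqref{eq:char}.
\end{proof}

\begin{thm}\label{thm:five}
Let $\lambda=(x-2,y-1)\ne0$. Then $L^\circ_\lambda(V)\otimes\bar k$ is $D(x,y)$
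in case \textup{(ii)}, and is $\Delta(x,y)$ in all other cases. Hence, for
$\lambda\ne\sigma_0$, the multiplicity of $Y_\lambda$ in $Bp_+^{1+4}$ is
\[\begin{cases}
w(x,y)-w(2p-x,y)+w(p-y,x-p)&\text{in case \textup{(ii)}},\\
w(x,y)&\text{otherwise}.
\end{cases}\]
Each $Y_{\sigma_j}$ has multiplicity $p(p+1)(p^2+1)$. The remaining summands are
dominant: each $D(x,y)$ gives $p-1$ of them, each of multiplicity $\dim D(x,y)$.
\end{thm}

\begin{proof}
Each simple $Sp_4(p)$--module extends to $GSp_4(p)$ in $p-1$ ways. So by
Corollary~\ref{cor:BE}, only the first assertion needs proof. By
Proposition~\ref{prop:weyl}, we must decide in cases (i)--(iii) whether the
simple radical of $\Delta(x,y)$ survives in $N=L_\lambda(V)\otimes\bar k$. For
$GL_4$ we have $\lambda+\rho=(x+1,y+1,1,0)$.

In case (i), $x+1\le p$. So Jantzen's sum for $GL_4$ is empty,
$N=\Delta_{GL}(\lambda)$, and the radical survives.

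In case (iii), Jantzen's sum for $GL_4$ has two terms, with $\rho$--shifted
weights
\[(p+1,\ y+1,\ x+1-p,\ 0),\qquad(p,\ y+1,\ 1,\ x+1-p).\]
All entries lie between $0$ and $p+1$. Hence every weight $\gamma$ of the
radical of $\Delta_{GL}(\lambda)$ has $0\le\gamma_i\le p-2$. Its restriction to
$Sp_4$ has first coordinate $\gamma_1-\gamma_4\le p-2$. The highest weight of
$D(2p-y,2p-x)$ has first coordinate $2p-y-2\ge p-1$. So the radical of
$\Delta(x,y)$ survives.

In case (ii), put $D=D(2p-x,y)$. By Littlewood's branching rule, the restriction
of $\Delta_{GL}(\lambda)$ to $Sp_4$ has character
$\sum_{i=0}^{y-1}\chi(x-i,y-i)$. By Lemma~\ref{lem:C2}, each composition factor
of $\Delta(x-i,y-i)$ is either $D(2p-x+i,y-i)$ or of the form $D(x',y')$ with
$x'-y'=x-y$. Since $x-y\ne2p-x-y$, the module $D$ occurs at most once in $N$.

Now $N$ is self-dual as an $Sp_4$--module, because the graph automorphism of
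$GL_4$ fixes $Sp_4$. If $\Delta(x,y)$ embedded in $N$, there would be a
surjection $N\to\Delta(x,y)^*$. Every map $\Delta(x,y)\to\Delta(x,y)^*$ kills
the radical. So $D$ would occur both in the kernel and in the image of this
surjection, a contradiction.
\end{proof}

For example, the non-dominant part of $B3_+^{1+4}$ is
\begin{multline*}
4Y_{(1)}\vee10Y_{(2)}\vee5Y_{(1,1)}\vee16Y_{(2,1)}\vee35Y_{(3,1)}
\vee14Y_{(2,2)}\vee40Y_{(3,2)}\\
\vee120\bigl(Y_{(4,2)}\vee Y_{(5,3,1)}\vee Y_{(6,4,2)}\bigr).
\end{multline*}
Either bound in Corollary~\ref{cor:bounds} can be strict. For $p=3$ and
$\lambda=(3,1)$, the multiplicity is $35$ and the lower bound is $25$. For $p=5$
and $\lambda=(4,1)$, the multiplicity is $52$ and the upper bound is $64$.

\section{Indecomposable classifying spaces}\label{sec:indec}

The summand $X_k$ of the trivial module occurs exactly once in every $B\cF$.
Yagita \cite{Y} observed that it is all of $BJ_4$ at $p=3$. We now find all
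cases in which $B\cF\simeq X_k$.

The module $k[\Out(E)/H]$ is projective, and its homomorphisms to $M$ form the
space $M^H$. So $X_k$ is the only dominant summand if and only if
\begin{equation}\label{eq:pim}
k[\Out(E)/H]\text{ is the projective cover of the trivial module}.
\end{equation}
In that case $H$ has the largest order among the $p'$--subgroups of $\Out(E)$.
Malle and Robinson \cite{MR} studied property \eqref{eq:pim} for simple groups.
We verify it directly in the small cases that arise, and claim no novelty for
those verifications.

\begin{lemma}\label{lem:rank1}
Let $n=1$, and exclude $E=p_-^{1+2}$ with $p$ odd. Then $B\cF$ is indecomposable
exactly for the systems of $A_6$ and $SL_2(3)$ at $p=2$, of $J_4$ at $p=3$, and
of $Th$ at $p=5$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, $m(\cF)_{\sigma_0}$ is the number of $H$--orbits on
$\cL\setminus\cR$, and all $m(\cF)_\lambda$ vanish if $\cR=\cL$. So $B\cF$ is
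indecomposable if and only if $\cR=\cL$ and \eqref{eq:pim} holds. For $D_8$ this
gives the system of $A_6$. For $Q_8$ it gives $H=\bZ/3$.

For odd $p$, the projective cover of the trivial $GL_2(p)$--module has dimension
$p$. So \eqref{eq:pim} says that $H$ has index $p$. By \cite{RV}, the systems
with $\cR=\cL$ are those of ${}^2F_4(2)'$ and $J_4$ at $p=3$, that of $Th$ at
$p=5$, and three exotic systems at $p=7$. The indices of $H$ are $6$, $3$, $5$,
and $28$, $42$, $21$.
\end{proof}

In $GSp_4(3)$ there is one conjugacy class of subgroups $R\cong2_-^{1+4}$. The
normalizer is $R.S_5$, and it meets $Sp_4(3)$ in $R.A_5$. Under
$PSp_4(3)\cong\Omega_5(3)$, the group $R.A_5$ maps onto the group $2^4{:}A_5$
generated by even sign changes and even permutations of an orthonormal basis
(see \cite{Atlas}). Let $F_{20}\subset S_5$ be the normalizer of a $5$--cycle.

\begin{lemma}\label{lem:odd}
Let $p$ be odd, $n\ge2$ and $E=p_+^{1+2n}$. Then $B\cF$ is indecomposable if and
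only if $E=3_+^{1+4}$ and $H$ is conjugate to $R.F_{20}$.
\end{lemma}

\begin{proof}
Put $H_0=H\cap Sp(V)$, and suppose that $B\cF$ is indecomposable. Every simple
$Sp(V)$--module $N$ extends to $GSp(V)$. If $N^{H_0}\ne0$, then $H/H_0$ has an
eigenvector in $N^{H_0}$, so $(N\otimes\mu^i)^H\ne0$ for some $i$. Hence
$N^{H_0}=0$ for every nontrivial simple $N$.

The module of functions $V\to k$ is filtered by the truncated symmetric powers
of degrees $0,\dots,2n(p-1)$. By results of Suprunenko--Zalesskii and Lahtonen
(see \cite[Section 4]{CSX}), these are simple for $Sp(V)$, except for the middle
one, which is a sum of two nontrivial simple modules. So there are exactly two
trivial composition factors, and $H_0$ is transitive on $V\setminus\{0\}$.

By Hering's theorem (see \cite[Appendix 1]{Li}), a transitive linear group of
order prime to $p$, with $p$ odd and dimension $2n\ge4$, either lies in
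$\Gamma L_1(p^{2n})$, or has $|V|=3^4$ and a normal subgroup
$R\cong2_-^{1+4}$. In the first case, $H_0$ contains an element
$g\in\bF_{p^{2n}}^*$ of order at least $(p^{2n}-1)/2n$. Its eigenvalues
$g^{p^i}$ are closed under inversion, so $g^{p^i+1}=1$ for some $i<2n$. We may
replace $i$ by $2n-i$, and so assume $i\le n$. Then $p^n-1\le2n$, which is
false. In the second case, $H_0/R$ is a $3'$--subgroup of $A_5$ of order
divisible by $5$. So $R=O_2(H_0)$ is normal in $H$, and $H=R.F_{20}$ by
maximality.

Conversely, let $H=R.F_{20}$. Then $\mu(H)=k^*$, and $H_0=R.D_{10}$ has order
$320$. We claim that $H_0$ has no nonzero fixed vector on any
$\Delta_{Sp}(\lambda)$ with $\lambda\ne0$ restricted. If $|\lambda|$ is odd,
this holds because $-1\in H_0$. Let $N=k^5$ be the orthogonal module, with
orthonormal basis $e_i$. The other five Weyl modules, of dimensions $5$, $10$,
$14$, $35$, $81$, have characters
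\begin{gather*}
N,\qquad\Lambda^2N,\qquad S^2N-1,\qquad N\otimes\Lambda^2N-\Lambda^3N-N,\\
N\otimes S^3N-S^4N-S^2N-\Lambda^2N+1 .
\end{gather*}
A monomial of degree at most $4$ is fixed by $2^4$ exactly when each $e_i$
occurs in it an even number of times. The group $D_{10}$ has one orbit on
indices, two on unordered pairs, and two on ordered pairs. So the fixed spaces
of $S^2N$, $S^4N$ and $N\otimes S^3N$ have dimensions $1$, $3$ and $3$, and the
other nontrivial terms have no fixed vectors. The claim follows. It shows that
$X_k$ is the only dominant summand. By Proposition~\ref{prop:weyl}, it also
shows that no non-exceptional $Y_\lambda$ occurs.

The members of $\cL$ correspond to the $40$ isotropic lines of $N$. These are
spanned by the vectors with exactly three nonzero coordinates, so $H_0$ has two
orbits of length $20$ on them. The stabilizer of $W\in\cL$ in $H_0$ therefore has
order $16$. It embeds in $GL(W)$, so it contains $Q_8\subset SL(W)$. This $Q_8$
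is transitive on the four lines of $W$, whence $\St(W)^{Q_8}=0$. Thus no
$Y_{\sigma_j}$ occurs.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p=2$ and $n\ge2$. Then $B\cF$ is indecomposable if and only if either
$E=2_-^{1+4}$ and $H=\bZ/5$, or $E=2_-^{1+6}$ and $H$ is a Sylow $3$--subgroup
$3\wr3$ of $O_6^-(2)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the Witt index of $q$. If $\nu=1$, then $E=2_-^{1+4}$ and
$\Out(E)\cong S_5$, so \eqref{eq:pim} forces $H=\bZ/5$. This group acts
irreducibly on both nontrivial simple modules, which have dimension $4$. One of
them is $V$, and $Y_{(1)}$ is the only possible non-dominant summand. So $B\cF$
is indecomposable.

Now let $\nu\ge2$, and suppose that $B\cF$ is indecomposable. By
Lemma~\ref{lem:ext}, $\dim(\Lambda^jV)^H=\dim(\Lambda^{j-2}V)^H$ for
$1\le j\le\nu$. So $V^H=0$, and $\dim(\Lambda^{2a}V)^H=1$ for $2a\le\nu$.

Since $|H|$ is odd, we may treat $\bar kH$--modules as complex representations.
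No nontrivial irreducible one is self-dual, so $V\otimes\bar k=N\oplus N^*$ for
some $N$. The module $\Lambda^aN\otimes\Lambda^aN^*$ is a summand of
$\Lambda^{2a}V\otimes\bar k$, so $\Lambda^aN$ is irreducible for $2a\le\nu$.
Taking $a=1$ shows that $N$ is irreducible and that $n$ is odd. As $\nu\ge n-1$,
duality shows that all $\Lambda^aN$, $0\le a\le n$, are irreducible. Hence all
$\binom na$ are odd, and $n+1$ is a power of $2$.

Suppose that $V$ has a proper nonzero $H$--submodule $W$. It has dimension $n$
and is isotropic, because $N\not\cong N^*$. The restriction of $q$ to $W$ is an
invariant linear form, hence zero. Then $\Lambda^nW$ is a fixed line in
$L^\circ_{(1^n)}(V)$, a contradiction. So $V$ is irreducible and
$\End_H(V)=\bF_4$. In particular $|Z(H)|$ divides $3$.

We show that $n\ge7$ is impossible. Suppose first that $N$ is imprimitive. Since
$\Lambda^2N$ is irreducible, the blocks are lines. A group of odd order
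preserves a tournament on any set on which it acts. Here the action on the
blocks is transitive, so the tournament has a cyclic triple. Any four vertices
also contain a non-cyclic triple. So $H$ has at least two orbits on triples of
blocks, and $\Lambda^3N$ is reducible, a contradiction.

Suppose next that $N$ is primitive. Then abelian normal subgroups of $H$ are
central, so the Fitting subgroup $F$ is a $3$--group. It is nonabelian, because
$H$ is solvable and so $C_H(F)\le F$. By Clifford theory, $N=N_0\otimes N_1$ as
a projective representation, where $N_0$ is irreducible for $F$ and
$\dim N_0>1$. We have
\[\Lambda^2N=(\Lambda^2N_0\otimes S^2N_1)\oplus(S^2N_0\otimes\Lambda^2N_1),\]
so $\dim N_1=1$. Thus $n$ is a power of $3$, which contradicts
$n\equiv7\pmod8$.

So $n=3$. A generator $\zeta$ of $\bF_4^*$ acts on $N$ and $N^*$ by inverse
scalars, so it preserves $b$. Then $q\zeta-q$ is an $H$--invariant linear form,
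so $\zeta$ preserves $q$. It permutes the nonzero singular vectors freely. There
are $35$ of these in plus type and $27$ in minus type, so $E=2_-^{1+6}$. The
centralizer of $\zeta$ in $O_6^-(2)$ is $GU_3(2)$, of order $2^33^4$. So $H$ is
a $3$--group, and by maximality it is a Sylow subgroup $3\wr3$.

Conversely, let $H=3\wr3$. Its base group $T$ is the $3$--torsion subgroup of a
maximal torus of the algebraic group of type $D_3$. In the usual coordinates, a
weight $\gamma\in\bZ^3\cup(\bZ+\frac12)^3$ is trivial on $T$ exactly when
$2\gamma\in3\bZ^3$. For $\gamma\ne0$ this requires $|\gamma|^2\ge27/4$.

Over $\bar k$, the simple $\Omega_6^-(2)$--modules are those of restricted
highest weight, and their weights satisfy $|\gamma|^2\le|(2,1,0)|^2=5$. So a
$T$--fixed vector has weight zero. The only nonzero restricted weight in the
root lattice is $(1,1,0)$. The corresponding simple module and the trivial
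module are both composition factors of $\Lambda^2V$, and
$\dim(\Lambda^2V)^H=1$. Hence no nontrivial simple module has an $H$--fixed
vector, and $X_k$ is the only dominant summand.

Since $\nu=2$, the only other possible summands are the $Y_\lambda$ with
$\lambda=(1)$, $(1,1)$ or $(2,1)$. All weights of $V$ and of $L_{(2,1)}(V)$ are
nonzero with $|\gamma|^2\le5$, which excludes $(1)$ and $(2,1)$.
Lemma~\ref{lem:ext} excludes $(1,1)$.
\end{proof}

\begin{thm}\label{thm:indec}
Let $\cF$ be a saturated fusion system over an extraspecial $p$--group. Then
$B\cF$ is stably indecomposable if and only if $\cF$ is the fusion system of one
of the following seven groups.
\begin{enumerate}
\item $A_6$, \ $SL_2(3)$, \ $2_-^{1+4}{:}5$, \ $2_-^{1+6}{:}(3\wr3)$ for $p=2$.
\item $J_4$, \ $3_+^{1+4}{:}(2_-^{1+4}.F_{20})$ for $p=3$.
\item $Th$ for $p=5$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E=p_-^{1+2n}$ with $p$ odd. Then $\cR=\emptyset$, and $v_0$ is a fixed
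vector in $L^\circ_{(1)}(V)$. So $Y_{(1)}$ is a summand of $B\cF$. All other
cases are covered by Lemmas~\ref{lem:rank1}, \ref{lem:odd} and \ref{lem:two}.
\end{proof}

\end{document}
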